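\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\numberwithin{equation}{section}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\Alg}{\mathrm{ALG}}
\newcommand{\A}{\mathcal{A}}

\title{Reducing $L_p$-TSP to Segmented-TSP, One Window at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L_p$ Traveling Salesman Problem ($L_p$-TSP) asks for a route from a given
origin that minimizes the $p$-norm of the visit times. Farhadi, Toriello and
Tetali, extending work of Sitters for $p=1$, reduced it to segmented-TSP with
$O(1+\varepsilon^{-2})$ deadlines at the loss of a factor $1+\varepsilon$.

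\smallskip
We give a simpler proof of this theorem. Written in terms of the number of
vertices still waiting at each moment, the objective is a sum over time windows,
and every window can be optimized without regard to the others. The reduction
therefore needs no dynamic program, no preliminary approximate route, and no
rounding of the metric. Its analysis is one telescoping sum and one average.

\smallskip
A small change to the same argument lowers the number of segmented-TSP calls from
polynomial to polylogarithmic.
\end{abstract}

\section{Introduction}

The $L_p$-TSP \cite{FTT21} measures a route by the $p$-norm of the times at which
it reaches its destinations. It is the Traveling Repairman Problem (TRP) when
$p=1$, the Traveling Firefighter Problem when $p=2$, and a path version of the TSP
when $p=\infty$. For finite $p$, logarithmically many time scales may contribute
comparably to the objective. The reduction theorem of \cite{FTT21}, which is the
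subject of this paper, says that it is enough to be able to handle a constant
number of them at once.

\paragraph{Notation.}
The input is a network $(V,s,d)$, where $V$ is a set of $n$ vertices, $s\in V$ is
the origin, and $d:V\times V\to\mathbb{R}_{\ge0}$ is symmetric, vanishes on the
diagonal, and obeys the triangle inequality. A \emph{route} $\sigma$ is an ordering
of $V$ that begins with $s$. It is traveled at unit speed and reaches $v$ at time
$\ell^\sigma_v$. The number of vertices still waiting at time $t$ is
\[
  U^\sigma(t)=|\{v\in V:\ell^\sigma_v>t\}|\,.
\]
To \emph{shortcut} a walk from $s$ is to list the vertices in the order of their
first visits and then append any that were missed. By the triangle inequality, the
resulting route reaches each vertex of the walk no later than the walk does.

\begin{definition}[$L_p$-TSP]
Given $(V,s,d)$, find a route $\sigma$ minimizing $\|\ell^\sigma\|_p$. We write
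$\Opt$ for a fixed optimal route.
\end{definition}

\begin{definition}[segmented-TSP]
An instance consists of a network, deadlines $t_1\le\dots\le t_k$, and integers
$n_1\le\dots\le n_k\le n$. It is feasible if some route visits at least $n_i$
vertices by time $t_i$, for every $i$. On a feasible instance, an
$\alpha$-approximation algorithm $(\alpha\ge1)$ returns a route that visits at
least $n_i$ vertices by time $\alpha t_i$, for every $i$.
\end{definition}

Nothing is assumed about the answer to an infeasible instance, and a report of
failure is treated as an arbitrary route. An algorithm for $k$ deadlines also
handles fewer, since a constraint may be repeated.

\subsection{Main Results \& Proof Ideas.}

We prove the reduction theorem of \cite{FTT21} in the following form. Throughout,
$p$ and $\varepsilon$ are constants.

\begin{theorem}[$L_p$-TSP $\Rightarrow$ segmented-TSP]\label{thm:main}
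Fix $p\in[1,\infty]$ and $\varepsilon>0$. There is a $k=O(1+\varepsilon^{-2})$ such
that every $\alpha$-approximation algorithm $\A$ for segmented-TSP with $k$
deadlines yields a $(1+\varepsilon)\alpha$-approximation algorithm for $L_p$-TSP.
The reduction is deterministic, runs in polynomial time, and calls $\A$ only on the
input network, $O(n^k\log n)$ times.
\end{theorem}

The number of calls does not depend on the distances, so it is strongly polynomial.
As in \cite{FTT21}, the constant in $k$ depends on $p$. For finite $p$ and
$\varepsilon\le1$ we take $k=\lceil16\cdot3^p/\varepsilon^2\rceil$, while the
argument there takes $k\ge(3p)^p(1+\varepsilon)/\varepsilon^2$. In \cite{FTT21} the
theorem is combined with the segmented-TSP algorithms of \cite{S14} to obtain
approximation schemes on weighted trees and in the Euclidean plane. That deduction
is unchanged, and we do not repeat it.

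Like Sitters \cite{S14}, we take geometrically spaced deadlines, group them into
windows of $k$, and send the traveler on one sub-tour per window. The difference is
in how the sub-tours are chosen. If cost is charged to \emph{vertices}, a sub-tour
has to know what its predecessors have served, so that nobody is charged twice. We
charge cost to \emph{time} instead, through a discrete form of
\[
  \|\ell^\sigma\|_p^p=\int_0^\infty p\,t^{p-1}\,U^\sigma(t)\,dt\,.
\]
Windows are disjoint, so nothing is charged twice. Moreover, whatever the earlier
sub-tours did, no more vertices are waiting than the current sub-tour alone would
leave waiting. Each window can thus simply keep the route that is best for its own
part of the sum.

Only approximate values of $U^\sigma$ matter in this sum, which gives the following
strengthening at almost no cost.

\begin{theorem}\label{thm:few}
Theorem~\ref{thm:main} holds with $O((\log n)^{k+1})$ calls to $\A$, for a $k$ that
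is larger by at most an absolute constant factor.
\end{theorem}

\subsection{Literature Review.}

Segmented-TSP and the reduction for $p=1$ are due to Sitters \cite{S14}. His proof
rounds the distances and turns an optimal route into one that restarts from the
origin at randomly shifted times. It then solves a family of subproblems indexed by
a window and two vertex counts, and assembles them by dynamic programming. Farhadi,
Toriello and Tetali \cite{FTT21} carry this plan over to all $p$. We keep the
geometric deadlines and the shifted restarts. Lemma~\ref{lem:average} below is the
averaging argument of these two papers, with a convexity bound for the $p$th power.
Lemma~\ref{lem:windows} replaces the subproblems and the dynamic program.

The journal version \cite{S21} has a second decomposition for $p=1$, which is
adapted by Griesbach et al.\ \cite{GHKS} and, recently, by Skachkov and Dorn
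\cite{SD26}. It also treats its phases independently, and it allows vertex weights.
As presented in the latter two papers, it first runs a constant-factor
approximation algorithm for the whole problem and partitions the \emph{vertices} by
their visit times on that route. It then solves a delayed instance on each part,
and modifies the solutions so that they fit one after another. Our proof does not
need the initial algorithm, the partition of $V$, or the modification.

Choosing sub-tours independently by how many vertices they cover goes back to Blum
et al.\ \cite{BCCPRS94}. Algorithm~\ref{alg} is essentially their partial covering
method with $k$ deadlines per sub-tour in place of one. Expressing latency through
the number of waiting vertices is standard, for instance in time-indexed linear
programs \cite{CS11}. Online algorithms for the TRP similarly choose each phase by
minimizing a cost truncated in time \cite{BKL21}. Geometric rounding of the number
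of remaining vertices appears in the work of Arora and Karakostas \cite{AK03}. Our
contribution is the observation that this accounting decouples the windows of
Sitters' reduction with no further loss.

The results of \cite{FTT21} on general metrics are separate from the reduction and
are not considered here; see \cite{GHK26} for a recent discussion of them. The
proofs below use no result from the literature.

\subsection{Paper Organization.}
Section~\ref{sec:reduction} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:few} proves Theorem~\ref{thm:few}. We close with two questions.

\section{Reducing $L_p$-TSP to Segmented-TSP}\label{sec:reduction}

We restate the theorem, describe the algorithm, and then analyze it in two lemmas.

\begin{theoremone}
Fix $p\in[1,\infty]$ and $\varepsilon>0$. There is a $k=O(1+\varepsilon^{-2})$ such
that every $\alpha$-approximation algorithm $\A$ for segmented-TSP with $k$
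deadlines yields a $(1+\varepsilon)\alpha$-approximation algorithm for $L_p$-TSP.
The reduction is deterministic, runs in polynomial time, and calls $\A$ only on the
input network, $O(n^k\log n)$ times.
\end{theoremone}

\paragraph{Deadlines.}
Let $D=\max_v d(s,v)$. We may assume $D>0$, as otherwise all routes have cost $0$.
Set
\[
  \delta=\frac{\min\{\varepsilon,1\}}{4},\qquad q=1+\delta,\qquad
  m=\Bigl\lceil\log_q\frac{2n^2}{\delta}\Bigr\rceil,\qquad
  \tau_j=\frac{\delta D}{n}\,q^j\quad(0\le j\le m).
\]
Since all distances are at most $2D$, every route has length at most
$2nD\le\tau_m$. Also, $\|\ell^\Opt\|_p\ge D$.

If $p=\infty$, ask $\A$ to visit all $n$ vertices by time $\tau_j$, once for each
$j$, and keep the shortest answer. The optimal length lies in $[\tau_0,\tau_m]$, so
some $\tau_j$ is between it and $q$ times it. This gives ratio $q\alpha$ with $k=1$.
From now on $p<\infty$, and
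\[
  k=\lceil3^p/\delta^2\rceil\,.
\]

\paragraph{Windows.}
For a \emph{shift} $r\in\{0,\dots,k-1\}$, cut the list $0,1,\dots,m-1$ after every
index congruent to $r$ modulo $k$. The pieces, each of at most $k$ indices, are the
\emph{windows}. The traveler will return to the origin at each cut. We account for
this by the delayed deadlines $\theta_j$ and the weights $w_j$, defined by
\[
  \theta_j=\tau_j+2\!\!\sum_{\substack{0\le b<j\\ b\equiv r\ (\mathrm{mod}\ k)}}\!\!\tau_b
  \quad(0\le j\le m),\qquad\qquad
  w_j=\theta_{j+1}^p-\theta_j^p\quad(0\le j<m).
\]
Both depend on $r$. The $\theta_j$ increase with $j$, so the weights are positive.

\begin{algorithm}[ht]
\caption{Routing via Independent Windows}\label{alg}
\begin{algorithmic}[1]
\For{each shift $r\in\{0,\dots,k-1\}$}
  \For{each window $B$}
    \For{each non-increasing sequence $(u_j)_{j\in B}$ in $\{0,\dots,n-1\}$}\label{line:enum}
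      \State ask $\A$ to visit $n-u_j$ vertices by time $\tau_j$, for all $j\in B$
    \EndFor
    \State $\pi_B\gets$ an answer $\pi$ that minimizes
           $\sum_{j\in B}w_j\,U^{\pi}(\alpha\tau_j)$\label{line:pick}
    \State $C_B\gets$ follow $\pi_B$ to the last vertex it reaches by time
           $\alpha\tau_{\max B}$, then go straight to $s$
  \EndFor
  \State $\sigma_r\gets$ concatenate the sub-tours $C_B$ in the order of the
         windows, and shortcut
\EndFor
\State \Return a route $\Alg$ among the $\sigma_r$ with the least $p$-norm of visit
       times\label{line:best}
\end{algorithmic}
\end{algorithm}

For a vertex $v$, let $j(v)$ be the least $j$ with $\ell^\Opt_v\le\tau_j$. This
index does not depend on the shift.

\begin{lemma}\label{lem:windows}
For every shift $r$, we have
$\|\ell^{\sigma_r}\|_p^p\le\alpha^p\sum_{v\in V}\theta_{j(v)}^p$.
\end{lemma}

\begin{proof}
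Let $B$ be a window. One of the sequences tried in line~\ref{line:enum} is
$u_j=U^\Opt(\tau_j)$. That instance is feasible, as $\Opt$ shows, so its answer
$\pi$ has $U^\pi(\alpha\tau_j)\le U^\Opt(\tau_j)$ for all $j\in B$. By the choice in
line~\ref{line:pick},
\begin{equation}\label{eq:choice}
  \sum_{j\in B}w_j\,U^{\pi_B}(\alpha\tau_j)\le\sum_{j\in B}w_j\,U^\Opt(\tau_j)\,.
\end{equation}

Next let $j\in B$. The windows before $B$ end exactly at the indices $b<j$ with
$b\equiv r\pmod k$, and the one ending at $b$ has a sub-tour of length at most
$2\alpha\tau_b$. Hence $C_B$ begins no later than $\alpha(\theta_j-\tau_j)$. Within
a further $\alpha\tau_j$ units of time it visits every vertex that $\pi_B$ reaches
by time $\alpha\tau_j$. Therefore
\begin{equation}\label{eq:concat}
  U^{\sigma_r}(\alpha\theta_j)\le U^{\pi_B}(\alpha\tau_j)\qquad(j\in B).
\end{equation}

Finally, let $h(v)$ be the least $j$ with $\ell^{\sigma_r}_v\le\alpha\theta_j$,
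which exists because $\alpha\theta_m\ge\tau_m$. Exactly
$U^{\sigma_r}(\alpha\theta_j)$ vertices have $h(v)>j$, and exactly $U^\Opt(\tau_j)$
have $j(v)>j$. Using the telescoping sum $\theta_h^p=\theta_0^p+\sum_{j<h}w_j$ for
the two equalities, and \eqref{eq:concat} and \eqref{eq:choice} in each window for
the inequality between them, we get
\begin{align*}
  \alpha^{-p}\|\ell^{\sigma_r}\|_p^p\le\sum_v\theta_{h(v)}^p
  &=n\theta_0^p+\sum_{j<m}w_j\,U^{\sigma_r}(\alpha\theta_j)\\
  &\le n\theta_0^p+\sum_{j<m}w_j\,U^\Opt(\tau_j)
  =\sum_v\theta_{j(v)}^p\,.\qedhere
\end{align*}
\end{proof}

It remains to see that the delays are small on average.

\begin{lemma}\label{lem:average}
For each $j\in\{0,\dots,m\}$, the average of $\theta_j^p$ over the $k$ shifts is at
most $q\,\tau_j^p$.
\end{lemma}

\begin{proof}
Write $\theta_j=(1+2x_r)\tau_j$, so that $x_r$ is the sum of $q^{b-j}$ over
$0\le b<j$ with $b\equiv r\pmod k$. Each $b$ belongs to exactly one shift, and
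$q^k\ge1+k\delta\ge1+1/\delta=q/\delta$. Thus
\[
  \sum_r x_r\le\sum_{a\ge1}q^{-a}=\frac1\delta
  \qquad\text{and}\qquad
  x_r\le\frac{q^{-1}}{1-q^{-k}}\le\frac{q^{-1}}{1-\delta/q}=1\,.
\]
By convexity, $(1+2x)^p\le1+3^px$ for $x\in[0,1]$. The average of $(1+2x_r)^p$ is
therefore at most $1+3^p/(k\delta)\le q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The best shift is at least as good as the average one, so the two lemmas give
\[
  \|\ell^\Alg\|_p^p\le\alpha^p q\sum_v\tau_{j(v)}^p\,.
\]
By the minimality of $j(v)$, we have $\tau_{j(v)}\le q\,\ell^\Opt_v+\tau_0$. Since
$n\tau_0=\delta D\le\delta\|\ell^\Opt\|_p$, the triangle inequality for the $p$-norm
yields
\[
  \|\ell^\Alg\|_p\le\alpha q\bigl(q\|\ell^\Opt\|_p+n\tau_0\bigr)
  \le\alpha(1+\delta)(1+2\delta)\|\ell^\Opt\|_p
  \le\alpha(1+\varepsilon)\|\ell^\Opt\|_p\,.
\]
Over all shifts there are at most $m+k$ windows, and each makes at most $n^k$ calls.
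As $m=O(\log n)$, the total is $O(n^k\log n)$. The remaining work is
polynomial.\footnote{Take $\delta$ rational, decreasing it slightly if necessary.
For integer $p$ and rational data, all quantities are then rationals of polynomial
size. For other $p$, it suffices to evaluate the sums compared in
lines~\ref{line:pick} and~\ref{line:best} to within a factor $q$. This costs at most
$q^2$ in the ratio, which is absorbed by dividing $\delta$ by an absolute constant.}
\end{proof}

\section{Polylogarithmically Many Calls}\label{sec:few}

\begin{theoremtwo}
Theorem~\ref{thm:main} holds with $O((\log n)^{k+1})$ calls to $\A$, for a $k$ that
is larger by at most an absolute constant factor.
\end{theoremtwo}

\begin{proof}
The case $p=\infty$ already uses $O(\log n)$ calls. For $p<\infty$, take
$\delta=\min\{\varepsilon,1\}/6$, define the other parameters from $\delta$ as
before, and restrict the entries $u_j$ in line~\ref{line:enum} to
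\[
  Q=\{0\}\cup\bigl\{\min\{n-1,\lfloor q^i\rfloor\}:i=0,1,2,\dots\bigr\}.
\]
Since $|Q|=O(\log n)$, there are at most $(m+k)|Q|^k=O((\log n)^{k+1})$ calls.

Rounding an integer $u\in\{0,\dots,n-1\}$ up to $Q$ gives at most $qu$. This is clear
for $u=0$. Otherwise the least $i\ge0$ with $q^i\ge u$ satisfies
$u\le\lfloor q^i\rfloor\le qu$. Rounding the numbers $U^\Opt(\tau_j)$ up to $Q$ keeps
them non-increasing and keeps the instance feasible. Hence \eqref{eq:choice}, and
with it Lemma~\ref{lem:windows}, holds with an extra factor $q$ on the right. The
approximation ratio becomes at most
$\alpha(1+\delta)^2(1+2\delta)\le\alpha(1+6\delta)\le\alpha(1+\varepsilon)$.
\end{proof}

\section*{Discussion and Open Problems}

The windows in our reduction interact only through the time spent on earlier
sub-tours, and that time is bounded in advance. The exponent $p$ affects the number
of deadlines only through Lemma~\ref{lem:average}. Two questions remain.

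\begin{itemize}
\item The factor $3^p$ arises because a vertex served just after a restart may wait
three times as long as it did before. Can $k$ be made independent of $p$?
\item The proof needs an objective that is, up to a monotone transformation, a sum
over time. Is there a reduction to a constant number of deadlines for an arbitrary
symmetric norm of the visit times?
\end{itemize}

\end{document}
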